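# The exact phase diagram of a binary mixture in a ring trimer: demixing in three steps

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the global minima of the semiclassical energy of two twin bosonic species in a three-well ring, for every tunnelling amplitude $T>0$ and every ratio $W/U$ of inter- to intra-species repulsion. This system was thought to demix in two steps, the second of which had been located only numerically. We prove that it undergoes three continuous transitions if $T/(UN)<4/9$, where $N$ is the boson number of each species, and a single one otherwise. The additional phase breaks every symmetry of the energy and has twelve minima. The three critical lines are given by explicit algebraic equations and meet at $W/U=3$, $T/(UN)=4/9$. At weak tunnelling the width of the new phase is of order $T^{2/3}$. We show that such a window of complete symmetry breaking occurs in every ring with an odd number of wells.

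## Introduction

Two condensates that repel each other strongly enough separate in space [1]. In a lattice with few wells, the route to separation depends on the number of wells. A double well has one transition, which can be treated analytically [2]. In the ring trimer, Penna and Richaud [3] discovered an intermediate, partly demixed phase. At zero tunnelling they showed that it occupies the interval $1<W/U<2$. At non-zero tunnelling they derived the local stability threshold of the mixed state, which agrees with the collapse of a Bogoliubov frequency [4], and computed a second critical line numerically. They concluded that the two-step mechanism persists (see also [5]).

Later work treated unequal species [6], chaotic dynamics [7] and the four-well ring [8]. The analytic phase diagrams of [6,8] concern the limit of negligible tunnelling, and the fourth phase found in [6] requires unequal species. To our knowledge, the global minima at finite tunnelling have not been determined, even for the twin-species trimer. We solve that problem here.

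The model is the Bose–Hubbard Hamiltonian on a ring of $L$ wells,

$$\hat H=\sum_{j=1}^L\Big[-T\big(A_{j+1}^\dagger A_j+B_{j+1}^\dagger B_j+\text{h.c.}\big)+\frac U2N_j(N_j-1)+\frac U2M_j(M_j-1)+WN_jM_j\Big].\tag{1}$$

Here $N_j=A_j^\dagger A_j$, $M_j=B_j^\dagger B_j$, $T,U>0$ and $W\ge0$. Each species has $N$ bosons, and $L=3$ unless stated otherwise.

## Results

**Demixing transitions.** Put $w=W/U$ and $t=T/(UN)$. As in [3], the ground state at large $N$ is governed by the effective potential, in units of $UN^2$,

$$V=-2t\sum_j\big(\sqrt{x_jx_{j+1}}+\sqrt{y_jy_{j+1}}\big)+\frac12\sum_j(x_j^2+y_j^2)+w\sum_jx_jy_j .\tag{2}$$

The normalized populations satisfy $x_j,y_j\ge0$ and $\sum x_j=\sum y_j=1$. Rotations, reflections and the exchange of the species form a symmetry group of order 12. Up to these symmetries, four types of configuration occur.

| Type | Populations | Unbroken symmetry | Copies |
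|---|---|---|---|
| I, mixed | $x_j=y_j=1/3$ | all | 1 |
| II, intermediate | $\vec y=(x_3,x_2,x_1)$, $x_1\ne x_3$ | a reflection combined with species exchange | 6 |
| III, asymmetric | three distinct $x_j$; $\vec y$ not a permutation of $\vec x$ | none | 12 |
| IV, demixed | $x_1>x_2=x_3$, $y_1<y_2=y_3$ | a reflection | 6 |

Types I, II and IV are the three phases of [3].

**Theorem 1.** *For all $t>0$ and $w\ge0$, the global minimum of (2) is unique up to symmetry. Let $w_1=1+9t/2$. The minimum is of type I if and only if $w\le w_1$. Moreover:*

(i) *If $t<4/9$, there are thresholds with $\max(2,w_1)<w_2(t)<w_3(t)<3$ such that the minimum is of type II for $w_1<w\le w_2$, of type III for $w_2<w<w_3$, and of type IV for $w\ge w_3$.*

(ii) *If $t\ge4/9$, the minimum is of type IV for every $w>w_1$.*

(iii) *The functions $w_2,w_3$ are continuous and strictly increasing, and both tend to 3 as $t\to4/9$. As $t\to0$,*

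$$w_2-2\sim\frac{32}{3\sqrt3}\,t,\qquad w_3-2\sim(6t^2)^{1/3}.\tag{3}$$

By uniqueness and compactness, the set of minima depends continuously on $(t,w)$. All the transitions are therefore continuous.

**The critical lines.** Throughout the paper we abbreviate

$$D=w-1,\quad S=w+1,\quad E=w-2,\quad F=w+2,\quad \Delta=DS,\quad \tau=1/t .$$

Let $t_2(w)$ and $t_3(w)$, for $2<w<3$, be the inverses of $w_2$ and $w_3$. The polynomial

$$Q(\sigma)=4S\sigma^2(\sigma^2+3S)-4S^2E\sigma^3+(\sigma^2+S)(D^3\sigma^4-3S^3)\tag{4}$$

has exactly one positive root $\sigma$, and

$$t_2=\frac{D\sigma p}{(1+\sigma)(1+\sigma^2-2p)},\qquad p=\frac{\sigma^2-S}{S-D\sigma}.\tag{5}$$

For the third line, define

$$X(\lambda)=\frac{\lambda^2-1}{\lambda^2+2},\qquad\varphi(\lambda)=\lambda+1-\frac2\lambda,\qquad\psi(\lambda)=\frac{(\lambda+2)(\lambda^2+2)}2 .$$

Then $t_3(w)$ is the unique $t>0$ for which

$$X(\lambda)+wX(\kappa)+t\varphi(\lambda)=0,\qquad X(\kappa)+wX(\lambda)+t\varphi(\kappa)=0,\tag{6}$$

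$$\Lambda:=[1+t\psi(\lambda)][1+t\psi(\kappa)]-w^2=0\tag{7}$$

have a solution with $\lambda>1>\kappa>0$.

**Cat states and entanglement.** The classification carries over to the quantum ground state.

**Corollary.** *Fix $t$ and $w$, and let $d\in\{1,6,12\}$ be the number of minima. As $N\to\infty$, the distribution of the normalized populations in the ground state of (1) converges to the uniform distribution on these minima. The entanglement entropy between the species satisfies $\liminf EE\ge\log_2d$.*

**Larger odd rings.** Complete symmetry breaking is not peculiar to three wells.

**Theorem 2.** *Let $L=2k+1\ge3$. There is a constant $C_L$ such that, whenever $t>0$ and*

$$C_L\,t\le w-\Big(1+\frac1k\Big)\le \frac{t^{2/3}}{C_L},$$

*no global minimum of (2) is fixed by a non-trivial element of the symmetry group. In particular, there are at least $4L$ minima.*

## Discussion

Theorem 1 confirms the first critical line of [3] and shows that it is a global threshold. The line computed numerically in [3], where type II ceases to be a minimum, is (5). The state beyond that line is of type III, and a further transition is needed to reach the demixed phase. The intermediate phase has six minima, rather than three, because reflections must be counted along with rotations.

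Symmetry makes the extra step natural. Types II and IV preserve different symmetries, and only the uniform state has both. The system loses the first symmetry at $w_2$ and acquires the second at $w_3$. By (3), these lines merge as $t\to0$, which recovers the two-step picture. At small positive $t$, however, the new phase is wider than the shifts of the first two critical points. At $t=4/9$ both intermediate phases disappear.

The proof rests on an identity between two cubic polynomials, which turns the four stationarity equations into a single curve. This reduction is specific to three wells. For larger odd rings Theorem 2 establishes the asymmetric window, but not the whole phase diagram. Unequal species are not treated here.

## Methods

Primes denote quantities of species b, never derivatives.

**Stationarity equations.** Put $a_j=\sqrt{x_j}$, and let $e_1,e_2,e_3$ be the elementary symmetric functions of the $a_j$. Define

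$$\zeta_j=\frac{e_1-a_j}{a_j},\qquad Z=\sum_j\zeta_j\ge6,\qquad M=\frac{e_1}{e_3},\qquad n=tM,\qquad \alpha_j=1+\frac n{\zeta_j}.$$

Since $V$ has inward slope $-\infty$ at an empty well, its minima are interior. Stationarity reads $x_j+wy_j-t\zeta_j=\mu$, together with the same equation for species b. Averaging with weights $x_j$ gives $\mu\ge-2t$, hence

$$a_j,\,a_j'\ge t/(1+w+3t).\tag{8}$$

For $\{i,j,l\}=\{1,2,3\}$ we have $\partial_{x_i}V-\partial_{x_j}V=\alpha_l(x_i-x_j)+w(y_i-y_j)$. Stationarity is thus equivalent to

$$\alpha_l(x_i-x_j)=-w(y_i-y_j),\qquad\alpha_l'(y_i-y_j)=-w(x_i-x_j).\tag{9}$$

So either wells $i$ and $j$ have identical populations, or $\alpha_l\alpha_l'=w^2$ and the two species are oppositely ordered in them. For $w\le1$ only type I is stationary, and we assume $w>1$ from now on. At the uniform point $\alpha_l=w_1$, and the Hessian has the double eigenvalues $w_1\pm w$.

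**The two symmetric branches.**

**Lemma 1.** *Stationary points of type II exist exactly when $w>w_1$, and are then unique up to symmetry. The same holds for type IV, where in addition the species concentrated in one well has the smaller $Z$.*

*Proof for type II.* Put $\sigma=(a_1+a_3)/a_2$ and $p=a_1a_3/a_2^2$. The pair $(1,3)$ gives $\alpha_2=w$, that is $n=D\sigma$. The pair $(1,2)$ and the normalization then give

$$\sigma^2+Dp\sigma=S(1+p),\qquad t=\frac{D\sigma p}{(1+\sigma)(1+\sigma^2-2p)}.\tag{10}$$

The first equation defines one positive function $\sigma(p)$, with $\sigma(0)=\sqrt S$ and $\sigma(1)=2$. The amplitudes $a_1,a_3$ are real and distinct when $\sigma^2>4p$. This is equivalent to $(\sqrt p-1)(2Dp+S\sqrt p+S)<0$, that is, to $p<1$. Next,

$$\chi:=\frac{d\ln\sigma}{d\ln p}=\frac{\sigma^2-S}{2\sigma^2+Dp\sigma}=\frac{\sigma^2-S}{\sigma^2+S+Sp}\in\Big(-1,\frac12\Big),$$

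$$\frac{d\ln t}{d\ln p}=\frac\chi{1+\sigma}+\frac{1+\sigma^2(1-2\chi)}{1+\sigma^2-2p}>0 .$$

For $\chi<0$, positivity holds because the last fraction exceeds 1. So $t$ increases from $0$ to $2D/9$ as $p$ runs over $(0,1)$. The condition $t<2D/9$ is $w>w_1$.

*Proof for type IV.* With $\vec a\propto(\lambda,1,1)$ and $\vec a\,'\propto(\kappa,1,1)$, stationarity is (6). Write it as $Y=-h(X)$, $X=-h(Y)$, where $Y=X(\kappa)$ and $h=(X+t\varphi)/w$. The map $h$ is an increasing bijection $(-\frac12,1)\to\mathbb R$, with $h(0)=0$ and slope $w_1/w$ at $0$.

With $z=(4X-1)/3$ we have $\varphi=1+2\sqrt2\,z/\sqrt{1-z^2}$. Hence $(\partial_Xh)^{-1/2}$ is proportional to $v/\sqrt{v^2+8\sqrt2\,t/3}$, where $v=(1-z^2)^{3/4}$. This is an increasing concave function of a strictly concave one, so $h$ has positive Schwarzian derivative.

We now use the standard Schwarzian argument [9]. Let $f$ be the second iterate of the inverse of $-h$. It is bounded and increasing, and by the composition rule it has negative Schwarzian derivative. Thus $(\partial_Xf)^{-1/2}$ is strictly convex. So $f$ has slope 1 at most twice and has at most three fixed points: $0$ and one pair $X>0>Y$.

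If the pair exists, the slope equals 1 somewhere on each side of $0$. It therefore exceeds 1 at $0$, which means $w>w_1$. Conversely, a slope above 1 at $0$ forces the pair to exist, because $f$ is bounded.

Finally, (6) gives $X^2+tX\varphi(\lambda)=Y^2+tY\varphi(\kappa)$. Both terms on the left increase with $\lambda>1$. At $\lambda=1/\kappa$ each already exceeds its counterpart on the right, since

$$\frac1{1+2\kappa^2}>\frac1{\kappa^2+2},\qquad\frac{1+2\kappa}{1+2\kappa^2}>\frac{\kappa+2}{\kappa^2+2}.$$

Hence $1<\lambda<1/\kappa$, and $Z=2+2\lambda+2/\lambda<Z'$. ∎

Both branches are continuous for $w>w_1$, by uniqueness, (8) and the non-degeneracy of the uniform point. At a type IV point $\alpha_1=1+t\psi(\lambda)$. By (9), the Hessian on the variations $\delta\vec x=(0,s,-s)$, $\delta\vec y=(0,s',-s')$ is $2(\alpha_1s^2+2wss'+\alpha_1's'^2)$. A type IV minimum therefore needs $\Lambda\ge0$.

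**An identity between two cubics.** Call a non-uniform stationary point *reciprocal* if $\alpha_l\alpha_l'=w^2$ for all $l$. By (9), these are the stationary points with three distinct wells and the type IV points with $\Lambda=0$.

Using $e_1^2-2e_2=1$, one finds $\sum_{i<j}\zeta_i\zeta_j=M+3$ and $\zeta_1\zeta_2\zeta_3=Z+2$. Therefore the cubic

$$G(\gamma)=n\prod_l\Big(1-\frac{\gamma\zeta_l}n\Big)=g_0-g_1\gamma+g_2\gamma^2-g_3\gamma^3,$$

whose roots are the $\alpha_l-1$, has coefficients

$$(g_0,g_1,g_2,g_3)=\Big(n,\ Z,\ \tau+\frac3n,\ \frac{Z+2}{n^2}\Big).\tag{11}$$

Conversely, a cubic of the form (11) with $n>0$ and positive roots comes from the amplitudes $a_l\propto1/(1+\zeta_l)$. Indeed, $\zeta_1\zeta_2\zeta_3=Z+2$ says that these three numbers sum to 1, and $g_2$ then gives $n=tM$.

Define a linear involution $J$ on cubics by $(JG)(\alpha-1)=-(\alpha/w)^3\,G(w^2/\alpha-1)$.

**Lemma 2.** *A reciprocal point satisfies $G=JG'$. Conversely, if two non-uniform positive population vectors satisfy $G=JG'$, they form a reciprocal point after a relabelling of the wells of species b.*

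*Proof.* Since $G(\alpha-1)=-g_3\prod_l(\alpha-\alpha_l)$, the identity says that, after relabelling,

$$\alpha_l'=w^2/\alpha_l,\qquad g_3\,\alpha_1\alpha_2\alpha_3=w^3g_3'.\tag{12}$$

Direct subtraction gives $1/\zeta_i-1/\zeta_j=M(x_i-x_j)/(Z+2)$, that is, $x_i-x_j=tg_3(\alpha_i-\alpha_j)$. If the first relation in (12) holds, then also $y_i-y_j=-tg_3'w^2(\alpha_i-\alpha_j)/(\alpha_i\alpha_j)$. For a pair of distinct wells, both equations (9) then reduce to the second relation in (12). ∎

The eigenvectors of $J$ are $(\gamma-D)^m(\gamma+S)^{3-m}$ for $m=0,\dots,3$, with eigenvalues $(-1)^{m+1}$. Substituting them shows that the eigenspaces are

$$J=+1:\qquad g_0=D^2Fg_3-Dg_2,\qquad g_1=3Dg_3+Eg_2,\tag{13}$$

$$J=-1:\qquad g_0=-S^2Eg_3+Sg_2,\qquad g_1=-3Sg_3-Fg_2.\tag{14}$$

Thus $G=JG'$ if and only if $G+G'$ obeys (13) and $G-G'$ obeys (14). The latter condition reads

$$S^2E(g_3-g_3')=(n'-n)\Big(1+\frac{3S}{nn'}\Big),\qquad n^2g_3-n'^2g_3'=-3S(g_3-g_3')-\frac{3F(n'-n)}{nn'}.\tag{15}$$

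If $n=n'$, the second equation gives $G=G'$. Then $\vec y$ is an oppositely ordered permutation of $\vec x$, and the point is of type II.

Otherwise we label the species so that $n<n'$. Then (15) forces $w\ne2$, and for $w>2$ it gives $Z<Z'$. Introduce $u,P>0$ and $\theta\in(0,\frac12)$ by

$$n=\Delta u\theta,\qquad n'=\Delta u(1-\theta),\qquad P=nn'/\Delta=\Delta u^2\theta(1-\theta),\tag{16}$$

and put $R=3-DP^2/S$. The linear system (15) has the unique solution $SEg_3=(DP+3)/n+R/(DPu)$, with $n'$ in place of $n$ for $g_3'$. In particular,

$$Z+2=\frac{nK}{SE},\qquad K=3+DP(1-\theta)+\frac{3S\theta}P.\tag{17}$$

The coefficients of $G+G'$ are then given by

$$g_0+g_0'=\Delta u,\qquad g_2+g_2'=2\tau+\frac{3u}P,\qquad SEP(g_3+g_3')=(DP+3)u+\frac{2R}{Du},$$

$$SEP(g_1+g_1'+4)=\Delta P(DP+3)u+SR\Big(\Delta u-\frac{2P}u\Big).$$

Insert these in (13), and use $D^2F-S^2E=4$, $DF-SE=2w$, $EF+3=\Delta$ and $SE^2=D^3-3D+2$. The first equation of (13) becomes

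$$SEP\,\tau=(2P+3w)u+FR/u.\tag{18}$$

The second, once $g_2$ is eliminated with the first, becomes

$$(P+3D)u^2-2EPu=(P+D)R.\tag{19}$$

With $\eta=u-1$ and $\beta=3D+(3-w)P=2P+D(3-P)$, equation (19) is

$$(P+3D)\eta^2+2\beta\eta=DP(2-P)(1+P/S).\tag{20}$$

So the reciprocal points with $n<n'$ are exactly the solutions of (16)–(19) for which both cubics have positive real roots.

**Where the asymmetric branch can exist.**

**Lemma 3.** *Equations (16)–(19) have no solution for $1<w<2$. For $w\ge3$, every solution has $Z<6$ and so corresponds to no configuration. For $2<w<3$, every solution has $P<2$ and $u>1$.*

*Proof.* If $w<2$, then (19) gives $R>0$, and the two sides of (18) have opposite signs.

Let $w>2$. The left side of (19) is at least $-E^2P^2/(P+3D)$, so

$$\frac DS-\frac3{P^2}\le\frac{E^2}{(P+D)(P+3D)}.$$

For $P\ge3$ this would imply $2wF\le SE$, which is false. Hence $P<3$ and $\beta>0$. By (20), $u\ge1$ implies $P\le2$, and $u>1$ implies $P<2$. Also, if $P<2$ and $R>0$, then (19) has exactly one positive root, and by (20) it exceeds 1.

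If $w<3$, then $u\le1$ gives $P<\Delta/4<2$ by (16). So $P<2$ in all cases. Then $R>0$, and $u>1$.

If $w\ge3$ and $u\ge1$, then $n=P/[u(1-\theta)]<4$, and

$$nK=3n+\frac{DP^2}u+\frac{3S\theta}{u(1-\theta)}<12+4D+3S\le8SE.$$

If $w\ge3$ and $u<1$, then $1<P<\min(3,\Delta/4)$. Write $n=\sqrt{\Delta P\theta/(1-\theta)}$. Each of the three terms of $nK$ increases with $\theta\in(0,\frac12]$, so

$$nK<\sqrt{\Delta P}\,\Big(3+\frac{DP}2+\frac{3S}{2P}\Big).$$

This bound increases with $P\ge1$, and we distinguish two ranges.

- For $3\le w\le4$, its value at $P=\Delta/4$ is $S^2(24+D^3)/16\le8SE$. Indeed, the convex function $S(24+D^3)-128E$ equals $0$ at $w=3$ and $-1$ at $w=4$.
- For $w\ge4$, its value at $P=3$ is $2S\sqrt{3\Delta}\le8SE$.

In each case (17) gives $Z<6$. ∎

**Monotonicity along the branch.** For $2<w<3$ and $0<P<2$, equations (18) and (19) define smooth functions $u(P,w)>1$ and $t(P,w)$.

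**Lemma 4.** *The function $t$ is positive, with $\partial_Pt>0$ and $\partial_wt>0$. There is a $P_2(w)<2$ such that (16) has a solution $\theta<\frac12$ exactly for $P<P_2$. On that range, for every constant $c\in(0,\frac12)$, the function $(1-c)\ln n+\ln[K/(SE)]$ has positive $P$-derivative and negative $w$-derivative.*

*Proof.* We first bound the derivatives of $u$. On the left of (20), both coefficients increase with $P$, and the $\eta$-derivative exceeds $6D$. Applying $P\partial_P$ to the right side gives $D[2P(1-P)+P^2(4-3P)/S]<D$. Hence

$$\epsilon:=P\partial_P\ln u<1/6.$$

Dividing (20) by $D$ and differentiating in $w$ gives

$$\frac{2[(P+3D)\eta+\beta]}D\,\partial_w\eta=\frac P{D^2}\Big[\eta^2+4\eta-P(2-P)\frac{D^2}{S^2}\Big].$$

The left side of (20), divided by $D$, lies between $6\eta$ and $(P+3)(\eta^2+2\eta)$. Thus $\eta<1/3$ and $\eta^2+2\eta>P(2-P)/4$. Since $D/S<1/2$, we obtain $0<\partial_wu<1/2$.

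Next put $q=P^2+3wP+3\Delta$. Eliminating $R$ between (18) and (19) gives

$$SE(P+D)\tau=2(qu/P-EF).$$

The right side is positive because $qu/P>3w>EF$. It decreases with $P$, because

$$P\partial_P\ln\frac{qu}P=\epsilon-\frac{3\Delta-P^2}q<\frac16-\frac{3\Delta-4}{3\Delta+6w+4}<0.$$

So $\partial_Pt>0$. Both terms on the right of (18) are positive and have logarithmic $w$-derivative below 1, whereas $\partial_w\ln(SE)>1$. So $\partial_wt>0$.

The quantity $P/(\Delta u^2)$, which must equal $\theta(1-\theta)$, decreases with $w$. It increases with $P$ from $0$ to $2/\Delta>1/4$, and $P_2$ is the point where it equals $1/4$. For $P<P_2$ we get $P\partial_P\ln\theta\ge1-2\epsilon>2/3$, and hence $P\partial_P\ln n\ge1-\epsilon>5/6$. Since $\partial_\theta K=SR/P>0$,

$$P\partial_PK>DP(1-\theta)-\frac{3S\theta}P+\frac{2\theta}3\Big(\frac{3S}P-DP\Big)>-\frac{S\theta}P>-\frac K3.$$

The claim about the $P$-derivative follows from $5/12>1/3$.

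At fixed $P$, $n=P/[u(1-\theta)]$ decreases with $w$. So does $K/(SE)$, which increases with $\theta$ and decreases with $w$ at fixed $\theta$. ∎

**The two ends of the branch.** Fix $2<w<3$. Call $P\in(0,P_2)$ *admissible* if both cubics have three distinct positive roots. The admissible values form an open set and parametrize the type III stationary points up to symmetry.

*The upper end.* At $P=P_2$ put $\sigma=Su/2$. Then $n=n'=D\sigma$ and $P=D\sigma^2/S$, and (19) becomes $Q(\sigma)=0$. Conversely, a positive root of $Q$ gives a solution of (19) with $4P=\Delta u^2$. It has $P<2$ as in Lemma 3, so $P=P_2$ and the root is unique. Since

$$Q(\sqrt S)=2S^3E(SE-2\sqrt S)<0,\qquad Q(2)=(w-3)^2(13D^2+80D+76)>0,$$

the root lies in $(\sqrt S,2)$. By (10), there is a type II stationary point with this $\sigma$, and hence with the same $n$.

The cubic of that point and the limiting cubic $G=G'$ both satisfy (11) and (13). These give $(n^2-D^2S)g_3=2-En/D$. As $n^2>D^2S$, the value of $n$ determines $g_3$ and then $\tau$, so the two cubics coincide. Therefore $t_2:=t(P_2,w)$ is given by (5), and $t_2<2D/9$. Moreover, all $P$ slightly below $P_2$ are admissible.

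*The lower end.* As $P\to0$ we have $u\to1$, $n\sim P$ and $K\to3+3/D$. So $Z\to-2$, and small $P$ is not admissible.

Consider a boundary point of the admissible set inside $(0,P_2)$. The roots remain finite and positive there, because $g_0,g_3,g_0',g_3'>0$, so two of them coincide. By Lemma 2 we obtain a type IV point with $\Lambda=0$. Call any value of $P$ that yields such a point a *crossing*.

Since $Z<Z'$, Lemma 1 shows that at a crossing $\vec a\propto(\lambda,1,1)$ with $\lambda>1$. Thus

$$Z+2=\frac{2(1+\lambda)^2}\lambda,\qquad M=\frac{(\lambda+2)(\lambda^2+2)}\lambda.\tag{21}$$

These formulas define a curve $Z+2=\Phi(M)$, with logarithmic slope

$$c=\frac{(\lambda+2)(\lambda^2+2)}{2(\lambda+1)(\lambda^2+2\lambda+2)}\in\Big(0,\frac12\Big).$$

The $\zeta_l$ are the roots of $\zeta^3+(M+3)\zeta-2-Z(\zeta^2+1)$. On the curve this polynomial is $(\zeta-2/\lambda)(\zeta-1-\lambda)^2$, and its double root is a local minimum. Raising $Z$ splits that root into two real roots, and lowering $Z$ makes them complex. The roots of $G'$ follow by (12). Near a crossing, admissibility is therefore equivalent to $\Gamma:=\ln(Z+2)-\ln\Phi(M)>0$.

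By (17) and $M=n/t$,

$$d\Gamma=(1-c)\,d\ln n+d\ln\frac K{SE}+c\,d\ln t.\tag{22}$$

Lemma 4 gives $\partial_P\Gamma>0$. Every crossing thus has admissible values on its right and none immediately on its left. It follows that there is exactly one crossing $P_3$, and that the admissible set is $(P_3,P_2)$.

Put $t_3=t(P_3,w)$. Together with Lemma 3, we have proved:

- A type III stationary point exists exactly when $2<w<3$ and $t_3(w)<t<t_2(w)$. It is unique up to symmetry.
- On the type IV branch, $\Lambda=0$ exactly on the line $t=t_3(w)$.

**Shape of the critical lines.** Both lines are smooth by the implicit function theorem. The value $P_2$ increases with $w$, and hence so does $t_2$.

In the coordinates $(t,w)$, the variable $P$ increases with $t$ and decreases with $w$. So (22) and Lemma 4 give $\partial_t\Gamma>0>\partial_w\Gamma$, and $t_3$ increases as well.

As $w\to3$ we have $P_3\to2$. The limit $0$ is excluded because there $Z\to-2$. A limit point in $(0,2)$ would give a solution at $w=3$ with $\theta<\frac12$ and $Z\ge6$, contrary to Lemma 3. At $P=2$, $w=3$, $u=1$, equation (18) gives $t=4/9$. Hence $t_2,t_3\to4/9$.

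As $w\to2$, equation (18) gives $t_2,t_3\to0$, and (19) tends to $3u^2=(1+P)(3-P)$. Hence $P_2\to1$, $u\to2/\sqrt3$ and $E/t_2\to32/(3\sqrt3)$.

For the third line, (21) gives $(Z+2)^2/M\to4$ as $M\to\infty$. If $P_3$ stayed away from $0$ along a sequence $w\to2$, both $M$ and $Z+2$ would be of exact order $1/E$, a contradiction. So $P_3\to0$, and (16)–(18) give

$$t_3\sim EP_3/6,\qquad M\sim6/E,\qquad Z+2\sim2P_3/E.$$

Therefore $P_3^2\sim6E$ and $E^3\sim6t_3^2$. This proves (iii).

**Selection of the global minimum.** For $w\le w_1$, only the uniform point is stationary. For $w>w_1$ it is a saddle, and we exclude the other candidates in turn. Set $t_2=t_3=0$ for $1<w\le2$.

*Type IV is not a minimum for $w<3$ and $t>t_3$.* The region $1<w<3$, $t_3<t<2D/9$ is connected, and $\Lambda\ne0$ on it. For fixed $w<2$, equation (6) gives $X(\lambda)<w/2$, so $\lambda$ is bounded. Then $\Lambda\to1-w^2<0$ as $t\to0$. Hence $\Lambda<0$ throughout the region.

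*Type II is not a minimum for $t<t_2$ or $w\ge3$.* Within $w>w_1$, these parameters form a connected open region. On its compact subsets, the type II points stay away from all other stationary points: types I and IV have equal wells, and type III has $n'-n$ bounded away from zero. So the Brouwer index $\iota$ of $\nabla V$ at a type II point is constant on the region.

The indices of all stationary points sum to 1. This follows from (8) by lowering $w$ to $0$, where $V$ is strictly convex.

Now take $w=3$ and $t\to0$. By (10), the type II energy tends to $S/F=4/5$, whereas complete separation has energy $3/4$. So for small $t$ the six type IV points are the global minima. An isolated stationary point that is a local minimum has index $+1$ [10]. The uniform point has two negative eigenvalues and so has index $+1$ too. Thus $1+6+6\iota=1$ and $\iota=-1$. Type II is therefore not even a local minimum in this region.

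For every $(t,w)$, exactly one symmetry class of stationary points now remains, and it is the one named in Theorem 1. ∎

**Proof of the Corollary.** In the Fock basis, $\hat H$ is irreducible and has non-positive off-diagonal elements. By the Perron–Frobenius theorem its ground state $\Psi$ is unique and positive, hence invariant under all the symmetries.

Applying $2\Psi_\nu\Psi_{\nu'}\le\Psi_\nu^2+\Psi_{\nu'}^2$ to each hopping matrix element gives $\langle\hat H\rangle/(UN^2)\ge\langle V\rangle-O(N^{-1/2})$. Here $\langle V\rangle$ is the average over the population distribution. A product of two condensates, used as a trial state, gives $\langle\hat H\rangle/(UN^2)\le\min V+O(1/N)$. So the distribution concentrates on the minima. These form one orbit, so their weights are equal.

Different minima have different $\vec x$ and different $\vec y$. The mutual information between the measured populations of the two species is therefore at least $\log_2d-o(1)$. By Holevo's bound [11], the mutual information of local measurements on a pure state does not exceed its entanglement entropy. ∎

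**Proof of Theorem 2.** Put $w_*=1+1/k$ and $\delta=w-w_*$. Write $V=V_0+\delta\sum x_jy_j+t\mathcal K$, where $V_0$ is the potential at $t=0$, $w=w_*$. If the theorem fails, there is a sequence of minima $z=(\vec x,\vec y)$, each with a non-trivial symmetry, along which $t\to0$ and $t\ll\delta\ll t^{2/3}$. Below, $c$ and $C$ are positive constants that depend only on $L$.

*Step 1: $\min V_0=v_*:=\frac1{2k}+\frac1{2(k+1)}$.* Among configurations with $\sum x_jy_j=0$, the minimum is $v_*$. It is attained exactly by the *flat splits*, in which one species is uniform on $k$ wells and the other is uniform on the rest.

A general minimum of $V_0$ has no empty well. It has at most one mixed well, since exchanging bosons between two mixed wells is a direction of negative curvature. Suppose it has a mixed well with populations $(p,q)$, together with $i$ wells of species a and $j\ge i$ wells of species b.

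The Lagrange multipliers $\mu=p+w_*q$ and $\mu'=q+w_*p$ satisfy $\mu/\mu'<w_*$. Normalization gives $(i+1)\mu>1>j\mu'$. Since $i+j=2k$, these inequalities force $i=j=k$. Then $V_0=(1-p-q)/k+w_*(p+q)^2/2\ge v_*$.

*Step 2: the limit of the sequence.* Let $z_0$ be the flat split with species a on an arc $\mathcal A$ of $k$ wells and species b on the complementary arc $\mathcal B$. The inequality $V(z)\le V(z_0)$ gives $V_0(z)\to v_*$, $\sum x_jy_j=O(t/\delta)\to0$ and $\mathcal K(z)\le\mathcal K(z_0)$.

Among flat splits, only those with two arcs minimize $\mathcal K$. After applying symmetries and passing to a subsequence, we may assume $z\to z_0$. The symmetry of $z$ must then fix $z_0$, so it is the reflection that exchanges the two end wells of $\mathcal B$. Let $\xi$ be the common value of $x_j$ in those wells.

*Step 3: comparison of energies.* Put $s=\sum_{\mathcal B}x_j$ and $r=\sum_{\mathcal A}y_j$. Let $\Omega$ be half the sum of the squared deviations of $x_j+w_*y_j$ on $\mathcal A$, and of $y_j+w_*x_j$ on $\mathcal B$, from their respective means. Completing the squares gives

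$$V_0-v_*=\Big(\frac{w_*}k-\frac1{k+1}\Big)r+\Omega+(w_*^2-1)\sum_{i<j\in\mathcal B}x_ix_j+O\big(r(r+s)\big).\tag{23}$$

Near $z_0$ we also have $\sum x_jy_j\ge cs$ and $|z-z_0|\le C(s+r+\sqrt\Omega)$. The latter gives $\mathcal K(z)-\mathcal K(z_0)\ge-C(\sqrt\xi+\sqrt r+s+\sqrt\Omega)$. Therefore

$$V(z)-V(z_0)\ge(c\xi^2-Ct\sqrt\xi)+(cr-Ct\sqrt r)+(\Omega-Ct\sqrt\Omega)+(c\delta-Ct)s\ge-Ct^{4/3}.$$

Compare this with a trial state that has a small population $s$ of species a in only one end well of $\mathcal B$. Take $x_j=(1-s)/k$ and $y_j=0$ on $\mathcal A$, and $y_j=(1+w_*s)/(k+1)-w_*x_j$ on $\mathcal B$. By (23) this state has $V_0=v_*$, so its energy is at most $V(z_0)+C\delta s-ct\sqrt s$.

Choosing $\sqrt s$ to be a small multiple of $t/\delta$ gives an energy at most $V(z_0)-ct^2/\delta$. Since $t^2/\delta\gg t^{4/3}$, this is below $V(z)$, a contradiction. ∎
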